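\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\Lm{\Lambda}
\def\hb{\hfill\vrule height0.18cm width0.14cm $\,$}
\numberwithin{equation}{section}
\title{A short proof of the existence of two closed geodesics\\ on compact bumpy Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it We give a short proof of W. Wang's theorem that a compact bumpy Finsler manifold of
dimension at least two with finite fundamental group carries two prime closed geodesics.
Beyond standard Morse theory, it uses only Bott's formula and the Sullivan model of the
circle action on the free loop space. It needs no classification of the manifolds involved,
no table of Betti numbers and no symplectic normal forms.}
\end{abstract}

{\bf Key words}: Closed geodesic, bumpy Finsler metric, equivariant cohomology.

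{\bf 2020 Mathematics Subject Classification}: 53C22, 58E10, 55P62.

\section{Introduction and main result}

Fet \cite{Fet} obtained a second closed geodesic for bumpy Riemannian metrics from the
invariance of the energy under reversal of loops. A general Finsler metric has no such
symmetry, and the known proofs of the corresponding statement rest on much heavier
machinery. The aim of this paper is to show that most of that machinery can be avoided.

We begin with the terminology. All manifolds are connected and have no boundary.

{\bf Definition 1.1.} {\it A {\rm Finsler metric} on a manifold $M$ is a function
$F:TM\to[0,\infty)$ which is positively homogeneous of degree one on each tangent space,
and such that, away from the zero section, $F$ is smooth and the fibrewise Hessian of $F^2$
is positive definite. It is {\rm symmetric} if $F(-v)=F(v)$ for all $v\in TM$.}

Closed geodesics are non-constant and are parametrized on $S^1=\R/\Z$ with constant speed.
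The iterates of $c$ are the curves $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not an
$m$-th iterate with $m\ge2$. Prime closed geodesics which differ by a translation of the
parameter are counted as one. The metric is {\it bumpy} if for no closed geodesic $c$ does
the linearized Poincar\'e map $P_c$ have the eigenvalue $1$. Since $P_{c^m}=P_c^m$, no
eigenvalue of $P_c$ is then a root of unity.

We prove the following result, whose first assertion is Theorem 1.2 of \cite{Wan}.

{\bf Theorem 1.2.} {\it Let $(M,F)$ be a compact bumpy Finsler manifold with $\dim M\ge2$
and $\pi_1(M)$ finite. Then $(M,F)$ has at least two prime closed geodesics. If $F$ is
symmetric, they can be chosen with different images.}

{\bf Remark 1.3.} Katok's metrics \cite{Kat} show that the bound is attained on $S^2$.
For spheres, Theorem 1.2 was proved by Duan and Long in \cite{DuL1} and by Rademacher in
\cite{Rad1} and \cite{Rad3}, and Rademacher gave a shorter proof in \cite{Rad4}.
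In \cite{DLW1}, Duan, Long and Wang treated all simply connected manifolds, cf. also
\cite{DuL2}. In \cite{Wan}, Wang deduced the general case from \cite{DLW1} by means of
covering transformations. In \cite{AGKM}, Abreu, Gutt, Kang and Macarini obtained it again
from a criterion for non-degenerate Reeb flows. In \cite{DLiW}, Duan, Liu and Wang recently
found two non-contractible closed geodesics when $\pi_1(M)=\Z_2$. The paper \cite{Wan} also
contains a separate theorem on possibly degenerate metrics on surfaces, extending the work
\cite{BaL} of Bangert and Long. That theorem is not considered here.

{\bf Remark 1.4.} The earlier proofs of Theorem 1.2 first set aside the manifolds whose free
loop space has unbounded Betti numbers, following Gromoll and Meyer \cite{GrM}. By the
theorem of Vigu\'e-Poirrier and Sullivan \cite{ViS}, the rational cohomology ring in the
remaining case has a single generator. The Betti numbers computed for such rings in
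\cite{Rad1} are then confronted with the index iteration theory of symplectic paths.

We use none of these steps. Let $\ell+1$ be the lowest positive degree in which the
universal cover has rational cohomology, and let $q$ run through the large odd multiples
of $\ell$. If there were only one prime closed geodesic, then the equivariant Betti numbers
$b_q$ of the loop space of the cover would count iterates of index $q$. Topology forces
$b_q>b_\ell$ for all these $q$ (Lemma 3.1), while Bott's formula forces $b_q\le b_\ell$ for
infinitely many of them (Lemma 3.2).

{\bf Remark 1.5.} The closest earlier work is \cite{AGKM}. The idea of comparing one low
Betti number with an arithmetic progression of high ones comes from Theorem 1.1 of that
paper, where the low degree is $\dim M-1$. The main new point here is that an inequality of
this kind follows, without any classification, from the fact that the reduced equivariant
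cohomology of the loop space is a torsion module. This fact is due to Goodwillie \cite{Goo},
and we include its well-known short proof in the model of \cite{ViB}. The cocycles which we
use for rational spheres go back to \cite{ViS}. Lemma 3.2 rests on a one-orbit version of
the common index jump theorem of Long and Zhu \cite{LoZ}, cf. also \cite{DLW2} and
\cite{GiG}, and we derive that version directly from Bott's formula. In the final step, the
use of covering transformations is taken from \cite{Wan}, and the parity argument is the
standard one, as in \cite{Rad4}.

Throughout, $\N$ is the set of positive integers, $\N_0=\N\cup\{0\}$, and $[x]$ is the
greatest integer not exceeding $x$. Homology and cohomology have coefficients in $\Q$.
We write $H^{S^1}_*$ and $H^*_{S^1}$ for the Borel equivariant theories, so that
$H^*_{S^1}({\rm point})=\Q[u]$ with $\deg u=2$.

\section{Critical point theory and the free loop space}

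This section states the three classical results on which the proof relies.

Let $(M,F)$ be a compact Finsler manifold and $\Lm=\Lm M$ its space of $H^1$-loops. The
circle acts on $\Lm$ by translating the parameter, and it preserves the energy
$E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2\,dt$. Put $\Lm^a=\{E\le a\}$, so that
$\Lm^0\cong M$ consists of the constant loops. The other critical points of $E$ are the
closed geodesics, and $i(c)$ denotes the Morse index of $c$.

{\bf Proposition 2.1.} (cf. \cite{Hin}, Section 2 of \cite{Rad1} and Satz 6.11 of
\cite{Rad2}) {\it Let $F$ be bumpy. Each $\Lm^a$ contains only finitely many $S^1$-orbits
of closed geodesics, and $H^{S^1}_*(\Lm^a,\Lm^0)=0$ if it contains none. If $0<a<b$ are
regular values with exactly one critical value between them, then $H_*^{S^1}(\Lm^b,\Lm^a)$
is a direct sum over the orbits $S^1\cdot c^m$ on that level, with $c$ prime. The summand of
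$S^1\cdot c^m$ is one copy of $\Q$ in degree $i(c^m)$ if $i(c^m)-i(c)$ is even, and is zero
otherwise.}

In \cite{Rad1} and \cite{Rad2} this is stated for the quotients by $S^1$. They have the same
relative rational homology, because all isotropy groups outside $\Lm^0$ are finite.

{\bf Proposition 2.2.} (Bott \cite{Bot}; for Finsler metrics cf. Chapter 4 of \cite{Rad2}
or Section 3 of \cite{Rad3}) {\it For each closed geodesic $c$ there is a function
$I:\{z\in\C\mid |z|=1\}\to\N_0$, locally constant outside the spectrum of $P_c$, such that
$I(\bar z)=I(z)$ and
$$ i(c^m)=\sum_{z^m=1}I(z),\qquad m\in\N. $$}

Now let $M$ be simply connected, and let $(\wedge V,\delta)$ be its minimal Sullivan model,
cf. Section 12 of \cite{FHT}. Thus $\wedge V$ is the free graded commutative algebra on a
graded vector space $V=\bigoplus_{j\ge2}V^j$ with each $V^j$ finite dimensional,
$\delta V\subset\wedge^{\ge2}V$, and $H^*(\wedge V,\delta)\cong H^*(M)$. Let $\bar V$ be a
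copy of $V$ with $\deg\bar v=\deg v-1$, and put $A=\wedge(V\oplus\bar V)$. Define a
derivation $s$ of $A$ of degree $-1$, and extend the derivation $\delta$ to $A$, by
$$ sv=\bar v,\qquad s\bar v=0,\qquad \delta\bar v=-s\delta v,\qquad v\in V. $$

{\bf Proposition 2.3.} (Vigu\'e-Poirrier and Burghelea, Theorem A of \cite{ViB})
{\it The $\Q[u]$-linear map $D=\delta+us$ is a differential on $A[u]$, and
$H^*_{S^1}(\Lm)\cong H^*(A[u],D)$ as graded $\Q[u]$-algebras.}

\section{Proof of the main theorem}

We prove two independent lemmas, one on Betti numbers and one on indices. The theorem
follows by comparing them.

{\bf Lemma 3.1.} {\it Let $M$ be a compact simply connected manifold of dimension $n\ge2$.
Put $\beta_j=\dim H^j(M)$ and $b_q=\dim H^q_{S^1}(\Lm,\Lm^0)$. Let $d$ be the least positive
integer with $\beta_d\ne0$, so that $2\le d\le n$, and put $\ell=d-1$.

(i) All $b_q$ are finite, and $b_\ell=\beta_d>0$.

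(ii) If $b_q=0$ whenever $q-\ell$ is odd, then $b_q>b_\ell$ for every $q=(2j+1)\ell>n$ with
$j\in\N$.}

{\bf Proof.} Fix a constant loop $o$ and put $T^*=H^*_{S^1}(\Lm,o)$. Let $A^+\subset A$ be
the span of the non-constant monomials. We have $H^*_{S^1}(\Lm)=\Q[u]\oplus T^*$ as
$\Q[u]$-modules, and $A[u]=\Q[u]\oplus A^+[u]$ as complexes. Hence Proposition 2.3 gives
$T^*\cong H^*(A^+[u],D)$ as $\Q[u]$-modules.

We claim that every element of $T^*$ is annihilated by a power of $u$. Equivalently, the
complex $(A^+[u,u^{-1}],D)$ is acyclic. Let $A_k\subset A^+$ be spanned by the monomials
with exactly $k$ factors from $\bar V$, and let $A_{-1}=0$. If $h$ is the derivation with
$h\bar v=v$ and $hv=0$, then $sh+hs$ multiplies each monomial by its number of factors.
Therefore
\begin{equation}\label{3.1}
A_k\cap\ker s=sA_{k-1},\qquad k\ge0.
\end{equation}
Give $u^jA_k$ the weight $k-j$. Since $\delta A_k\subset A_k$ and $sA_k\subset A_{k+1}$, the
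differential $D$ preserves weights. As $u$ is invertible, it suffices to consider a cocycle
of weight zero,
$$ \omega=\omega_0+u\omega_1+\cdots+u^r\omega_r,\qquad \omega_k\in A_k. $$
The coefficient of $u^{r+1}$ in $D\omega=0$ is $s\omega_r$, so $\omega_r=s\eta$ with
$\eta\in A_{r-1}$ by (\ref{3.1}). If $r=0$, this says that $\omega=0$. If $r>0$, then
$\omega-D(u^{r-1}\eta)$ is a cocycle of the same form with $r-1$ in place of $r$. The claim
follows by induction.

The circle acts trivially on $\Lm^0$, so $H^*_{S^1}(\Lm^0,o)=H^*(M,o)\otimes\Q[u]$ is a free
$\Q[u]$-module. By the claim, the restriction map from $T^*$ to this module is zero. The
exact sequence of the triple $(\Lm,\Lm^0,o)$ therefore yields
\begin{equation}\label{3.2}
b_q=\dim T^q+\sum_{0<j<q,\ q-j\ {\rm odd}}\beta_j<\infty .
\end{equation}

By minimality, $V^j=0$ for $j<d$, $\delta V^d=0$ and $\dim V^d=\beta_d$. Thus $A^+[u]$
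vanishes below degree $\ell$, and in degree $\ell$ it equals $sV^d$, which consists of
cocycles. So $b_\ell=\dim T^\ell=\beta_d$, which proves (i).

For (ii), let $q=(2j+1)\ell>n$. Then $q-d$ is odd. There are two cases.

{\bf Case 1.} {\it $d<n$.}

By (\ref{3.2}) we have $b_{n+1}\ge\beta_n=1$. The hypothesis of (ii) then shows that
$n+1-\ell$ is even, so $q-n$ is odd. Now (\ref{3.2}) gives $b_q\ge\beta_d+\beta_n>b_\ell$.

{\bf Case 2.} {\it $d=n$.}

Here $M$ has the rational cohomology of $S^n$. If $n$ is odd, its minimal model is
$\wedge(x)$ with $\deg x=n$, and we put $\omega=\bar x^{2j+1}$. If $n$ is even, the model is
$\wedge(x,y)$ with $\deg x=n$ and $\delta y=x^2$, and we put $\omega=\bar x\bar y^j$.
In both cases $\omega$ is a non-zero cocycle of degree $q$. Indeed $D\bar x=0$, and for even
$n$ we have $D\bar y=-2x\bar x$ and $\bar x^2=0$. It is not exact, because the image of $D$
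lies in the ideal generated by $V$ and $u$. Hence $T^q\neq0$, and (\ref{3.2}) gives
$b_q\ge1+\beta_d>b_\ell$.\hb

\medskip

{\bf Lemma 3.2.} {\it Let $c$ be a closed geodesic of a bumpy Finsler metric, and put
$w_q=\#\{m\in\N\mid i(c^m)=q\}$. For each $\ell\in\N$ there are infinitely many
$q=(2j+1)\ell$, $j\in\N$, with $w_q\le w_\ell$.}

{\bf Proof.} Write the eigenvalues of $P_c$ on the unit circle as
$e^{\pm2\pi\sqrt{-1}\theta_j}$ with $0<\theta_j<\frac12$ and $1\le j\le r$, where possibly
$r=0$. The $\theta_j$ are irrational because the metric is bumpy. By Proposition 2.2 there
are integers $a_0,\dots,a_r$ such that
$$ I(e^{2\pi\sqrt{-1}t})=a_0+\sum_{j:\ |t|<\theta_j}a_j
   \qquad\mbox{for all rational $t$ with $|t|\le\tfrac12$.} $$
Exactly $2[m\theta_j]+1$ multiples of $1/m$ lie in $(-\theta_j,\theta_j)$. Hence
$i(c^m)=\mu(m)$ for $m\in\N$, where
\begin{equation}\label{3.3}
\mu(m)=a_0m+\sum_{j=1}^ra_j\,(2[m\theta_j]+1),\qquad m\in\Z\setminus\{0\}.
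\end{equation}
With $\alpha=a_0+2\sum_{j=1}^ra_j\theta_j$ and $B=\sum_{j=1}^r|a_j|$, this gives
$$ \mu(-m)=-\mu(m),\qquad |\mu(m)-\alpha m|\le B. $$
Indices are non-negative, so $\alpha\ge0$. If $\alpha=0$, then $w_q=0$ for all $q>B$ and the
lemma holds.

Suppose $\alpha>0$. Fix $R\in\N$ with $\alpha R>\ell+2B$. Fix $\epsilon\in(0,\frac12)$
smaller than the distance from $m\theta_j$ to $\Z$ for all $1\le m\le R$ and all $j$.
Apply Dirichlet's simultaneous approximation theorem with error $\epsilon/(2\ell)$ and
multiply by $2\ell$. This gives arbitrarily large $N>R$ and integers $p_j$ such that
$$ N,\,p_1,\dots,p_r\in2\ell\Z,\qquad |N\theta_j-p_j|<\epsilon. $$
The number $K=a_0N+2\sum_{j=1}^ra_jp_j$ lies in $2\ell\Z$ and satisfies $|K-\alpha N|\le B$.
For $0<|m|\le R$ we have $[(N+m)\theta_j]=p_j+[m\theta_j]$. Thus, for integers $m>-N$,
\begin{align}
\mu(N+m)-K&=\mu(m) &&\mbox{if }\ 0<|m|\le R,\label{3.4}\\
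|\mu(N+m)-K|&\ge\alpha|m|-2B>\ell &&\mbox{if }\ |m|>R.\label{3.5}
\end{align}

Choose $\sigma\in\{1,-1\}$ so that $q=K+\sigma\ell$ is different from $\mu(N)$. Suppose
$i(c^{N+m})=q$. Then $m\ne0$ by the choice of $\sigma$, and $|m|\le R$ by (\ref{3.5}).
So (\ref{3.4}) gives $\mu(\sigma m)=\sigma\mu(m)=\ell$. As $\mu\le0$ on the negative
integers, we get $\sigma m\in\N$ and $i(c^{\sigma m})=\ell$. The map $N+m\mapsto\sigma m$ is
injective, hence $w_q\le w_\ell$. Finally, $q$ is an odd multiple of $\ell$, and it tends to
infinity with $N$.\hb

\medskip

{\bf Proof of Theorem 1.2.} If the theorem fails, then the following holds:

{\bf (C) $(M,F)$ has at most one prime closed geodesic, up to reversal of direction if $F$
is symmetric.}

Give the universal cover $\tilde M$ the pulled-back metric. It is compact since $\pi_1(M)$
is finite. It is bumpy since a closed geodesic and its projection have conjugate linearized
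Poincar\'e maps. From now on $\Lm$, $b_q$ and $\ell$ refer to $\tilde M$. Since $b_\ell>0$,
Proposition 2.1 shows that $\tilde M$ has a prime closed geodesic $c$.

Let $v$ be a unit velocity vector of the projection of $c$ to $M$. By (C), every closed
geodesic on $\tilde M$ has a unit velocity vector lying over $v$, after reversal of its
direction if necessary in the symmetric case. The finite group of covering transformations
acts by isometries, and it is transitive on the vectors over $v$. Since a geodesic is
determined by one velocity vector, $\tilde M$ has a finite number $k\ge1$ of prime closed
geodesics. Each arises from $c$ by a covering transformation, possibly followed by reversal
in the symmetric case. These operations preserve $E$ and commute with iteration. So the
$m$-th iterates of all $k$ geodesics have the same index $i(c^m)$.

Now exhaust $\Lm$ by regular sublevel sets, passing one critical value at a time. By
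Proposition 2.1, the relative equivariant homology of each step lies in degrees congruent to
$i(c)$ modulo $2$. Hence all connecting homomorphisms of the triples $(\Lm^b,\Lm^a,\Lm^0)$
vanish, and the dimensions add up. Passing to the direct limit and then to cohomology, we
obtain, with $w_q$ as in Lemma 3.2,
\begin{equation}\label{3.6}
b_q=\begin{cases}k\,w_q,&\mbox{if $q-i(c)$ is even},\\
                 0,&\mbox{if $q-i(c)$ is odd}.\end{cases}
\end{equation}
Since $b_\ell>0$, the number $\ell-i(c)$ is even. Thus Lemma 3.1 (ii) applies, and together
with (\ref{3.6}) it gives $w_q>w_\ell$ for all sufficiently large odd multiples $q$ of
$\ell$. This contradicts Lemma 3.2, so (C) is impossible.\hb

\end{document}
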